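# Semialgebraic complex submanifolds of the moduli space of Yang–Mills connections on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a closed Riemann surface of genus at least two, $G$ a compact Lie group, and $\xi$ a principal $G$-bundle on $\Sigma$. Each stratum of the moduli space $N(\xi)$ of central Yang–Mills connections is a semialgebraic set, by holonomy, and a Kähler manifold, by Hodge theory. We show that a connected complex submanifold of a stratum which is semialgebraic and contains a very stable point is totally geodesic. Conversely, every totally geodesic algebraic subvariety of the moduli space of stable vector bundles of degree zero is semialgebraic.

## Introduction

Let $\Sigma$ be a closed oriented Riemannian surface of genus $\ell\ge2$. Let $G$ be a compact Lie group, possibly disconnected, with an invariant inner product on its Lie algebra, and let $\xi$ be a principal $G$-bundle on $\Sigma$. Building on Atiyah–Bott [1], Huebschmann [10] proved that orbit types stratify $N(\xi)$ into symplectic manifolds of finite volume. He also showed that holonomy identifies these strata with those of a space of representations.

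A stratum thus carries two structures of different origin. The holonomy matrices give it a *semialgebraic* structure, which depends only on the topology of $\Sigma$. The conformal structure of $\Sigma$ gives it a *complex* structure. The passage from one to the other, due to Narasimhan–Seshadri [16], is transcendental. We ask which submanifolds respect both structures.

The holomorphic cotangent vectors of a stratum are Higgs fields. Following Laumon [13], call a point *very stable* if no non-zero cotangent vector at that point is nilpotent. Such points are open and dense in every stratum.

**Theorem.** *A connected complex submanifold of a stratum of $N(\xi)$ which is semialgebraic and contains a very stable point is totally geodesic. Conversely, a totally geodesic algebraic subvariety of the moduli space of stable vector bundles of degree zero is semialgebraic.*

Sharper statements are given in (1.2) and its Addendum. We expect that the hypothesis on very stable points can be dropped. We weaken it in (1.2), but we have not been able to remove it.

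For $G=\mathrm U(1)$ the Theorem follows from the work of Ax [2]. In rank one, Simpson [21] determined the sets of local systems which are algebraic in two of their natural structures; see also Oswal [18]. Those arguments rest on the group law. For Shimura varieties, the equivalence of "bi-algebraic" and "totally geodesic" is due to Ullmo–Yafaev [24] and Moonen [15], and it rests on monodromy and homogeneity. For non-abelian $G$ these tools are missing, and we know of no earlier result of this kind.

We use instead the growth of volumes in Hitchin's moduli space [8]. The idea of detecting special subvarieties of a hyperkähler manifold by equality in Wirtinger's inequality is Verbitsky's [25]. The potentials of Section 3 are those of Donaldson [5], combined with a minimum principle of the kind found by Kiselman [11]. The form $F$ of Section 5 is, up to a constant, the curvature of the hyperholomorphic line bundle of Haydys and Hitchin [9].

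## 1. The statement

The tangent space of a stratum at $[A]$ consists of the harmonic 1-forms with values in $\mathrm{ad}(\xi)$ which are fixed by the stabilizer of $A$. The Hodge star and the $L^2$ product make the stratum a Kähler manifold. For a holomorphic tangent vector $v$, let $v^\flat$ be the Higgs field dual to it under the metric.

Let $Y$ be a complex submanifold of a stratum. Its *osculating space* $O_y$ is spanned by the values at $y$ of the iterated Levi-Civita derivatives $\nabla_{v_1}\cdots\nabla_{v_{j-1}}v_j$, $j\ge1$, of holomorphic vector fields on $Y$. Thus $Y$ is totally geodesic if and only if $O_y=T_yY$ for all $y$. Consider the condition

$$O_y^\flat\ \text{ contains no non-zero nilpotent Higgs field.}\tag{1.1}$$

It holds at very stable points, and these form an open set.

**Theorem 1.2.** *Let $Y$ be a connected semialgebraic complex submanifold of a stratum of $N(\xi)$. If the set of points satisfying (1.1) is not a null set in $Y$, then $Y$ is totally geodesic.*

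Let $N$ denote the moduli space of stable bundles of degree zero and a given rank, or a finite product of such spaces.

**Addendum.** *A closed irreducible algebraic subvariety of $N$ has totally geodesic regular locus if and only if it is semialgebraic and its general point satisfies (1.1).*

The proofs are completed in Section 6.

**1.3. Reduction to $N$.** Let $Z_e$ be the identity component of the centre of $G$. The determinants of the irreducible summands of a faithful representation give a homomorphism from $G$ to a torus $T$ such that $G\to G/Z_e\times T$ has finite kernel. A central Yang–Mills connection induces a flat $G/Z_e$-connection [10, (2.7)] and a $T$-connection of fixed curvature. Subtract a fixed $T$-connection and embed $G/Z_e\times T$ in a unitary group. We obtain a flat unitary bundle $V=\bigoplus V_j^{\oplus m_j}$, with the $V_j$ irreducible and distinct.

Off a semialgebraic subset of $Y$ of smaller dimension, the $V_j$ depend locally smoothly and semialgebraically on the point. This maps open pieces of $Y$ into a space $N$.

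The inclusions $\mathrm{ad}(\xi)\subset\mathfrak u(V)\supset\bigoplus\mathfrak u(V_j)$ are parallel and have parallel complements. They therefore respect the Hodge star, harmonic projection and nilpotency. In each of the three moduli spaces, the Levi-Civita derivative is obtained by differentiating harmonic representatives along a path of connections with harmonic velocity and taking the harmonic part. So our maps are holomorphic immersions which identify the osculating spaces. Being totally geodesic is a real analytic condition, so it suffices to prove (1.2) for $Y\subset N$.

Apply the same reduction to a whole stratum. By (2.3) below and the Addendum, its very stable points are dense.

**Corollary 1.4.** *Let $U$ be a connected open subset of a stratum.*

(1) *A semialgebraic holomorphic submersion from $U$ to a stratum of another moduli space over $\Sigma$ takes geodesics to geodesics.*

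(2) *A semialgebraic holomorphic function on $U$ is constant.*

*Proof.* For (1), apply (1.2) to the graph. For (2), suppose $f$ is not constant. We may assume that $f(y_0)=0$ and $df(y_0)\ne0$ at a very stable point $y_0$. The hypersurfaces $f(y)=f(y')$ and $f(y)=f(y')+f(y')^2$ in $U\times U$ are distinct and tangent at $(y_0,y_0)$. They cannot both be totally geodesic. ∎

## 2. The relationship with complex representations

From now on $G$ is a product of unitary groups. Connections, metrics and endomorphisms are block diagonal. The words "irreducible", "stable" and "scalar" are meant block by block.

Let $X$ be the moduli space of flat $G^{\mathbb C}$-connections $\nabla=d'+d''$. This irreducible analytic space has two algebraic structures [22]: the affine character variety $X_B$, and the quasi-projective moduli space $X_{dR}$ of algebraic connections. We call closed subsets *B-algebraic* or *dR-algebraic* accordingly. The set $X^\circ$ of irreducible connections is smooth. It carries the holomorphic symplectic form
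$$\Omega(\gamma_1,\gamma_2)=i\int_\Sigma\operatorname{tr}(\gamma_1\wedge\gamma_2),$$
which is algebraic on $X_{dR}$.

Let $X^s\subset X^\circ$ be the set where $d''$ is stable. The map $p\colon X^s_{dR}\to N$ which forgets $d'$ is an algebraic torsor under $T^*N$. We write $L_y$ for its fibres. For $\phi\in T_y^*N$, regarded as a vertical vector, $\Omega(\phi,\cdot)$ is a fixed non-zero multiple of $\phi\circ dp$. The unitary connections form a real analytic section $\nu$ of $p$. For $x\in X^s$ put $\phi(x)=x-\nu(p(x))$. The Kähler form of $N$ is written $\omega_N$.

Let $\iota$ be the antiholomorphic involution $\rho\mapsto(\rho^*)^{-1}$ of $X$. By the Hodge decomposition, $(p,p\circ\iota)$ maps a neighbourhood of $\nu(N)$ biholomorphically onto a neighbourhood of the diagonal in $N\times\overline N$. We write $\nu(y,y')$ for the inverse map.

Below, *definable* means globally subanalytic [6] with respect to the complex algebraic varieties $N$ and $X_{dR}$. We use the theorem of Peterzil–Starchenko [19]: a definable closed complex analytic subset of an algebraic variety is algebraic.

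**Lemma 2.1.**

(1) *Semialgebraic subsets of $N$, the section $\nu$, and the Kähler metric are definable. In particular, $\|\phi\|$ has polynomial growth on every affine variety mapping algebraically to $X^s_{dR}$.*

(2) *Let $f\colon U\to N$ be a morphism from a $k$-dimensional variety, and $\eta$ a smooth form of degree $2k-2j$ on a smooth projective variety containing $U$. Then $f^*\omega_N^j\wedge\eta$ is absolutely integrable on $U$.*

*Proof.* The compact real algebraic set $\operatorname{Hom}(\pi_1\Sigma,G)$ maps real analytically to the algebraic variety of framed connections [22]. This map is therefore definable. The pull-back of $\omega_N$ to the irreducible representations is the restriction of a polynomial form on $G^{2\ell}$ [7]. This gives (1), since continuous definable functions on closed subsets of affine space are polynomially bounded.

For (2), choose a definable lift $U\to G^{2\ell}$ of $f$. Its graph is a relatively compact definable set, so it has finite volume. We are integrating over this graph a form which is smooth on a compact manifold. ∎

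Let $Y\subset N$ be a complex submanifold of dimension $b$. Its *complexification* is the germ of $\nu(Y\times\overline Y)$ along $\nu(Y)$. The fibre of the complexification over $y$ is the $b$-dimensional germ $Z_y=\nu(\{y\}\times\overline Y)\subset L_y$.

**Lemma 2.2.** *The affine span of $Z_y$ is $\nu(y)+O_y^\flat$.*

*Proof.* A tangent vector of $\nu(N)$ has the form $\beta-\beta^*$, with $\beta$ harmonic of type $(0,1)$. Hence $\bar\partial_{\bar v}\nu$ is a fixed multiple of $v^\flat$. On a Kähler manifold, $\bar\partial_{\bar v}(w^\flat)=(\nabla_vw)^\flat$. So the derivatives of $\nu(y,y')$ in $y'$ at $y'=y$ span $O_y^\flat$. ∎

**Lemma 2.3.** *Suppose $Y$ is connected and contained in a semialgebraic set of real dimension $2b$. Let $Z$ be the Zariski closure of $\nu(Y)$ in $X_B$. Then $Z$ is irreducible of dimension $2b$, and $\iota Z=Z$. The set $\nu^{-1}(Z)$ is an algebraic subvariety of $N$, and $Y$ is open in one of its components $\widehat Y$. Moreover $\widehat Y$ is semialgebraic and $p(Z\cap X^s)\subset\widehat Y$.*

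*Proof.* The first assertion holds because $\nu(Y)$ is a connected real analytic manifold of real points of $X_B$. The variety $Z$ contains the complexification of $Y$. Hence $p$ and $p\circ\iota$ have rank at most $b$ on $Z$.

Consider an irreducible local branch $W\subset N\times\overline N$ of $Z$ at a unitary point. By the rank condition, $W$ is a product near each of its smooth points. The pairs $((y,y'),(z,z'))\in W\times W$ with $(y,z')\in W$ thus form an analytic set with non-empty interior, hence all of $W\times W$. Therefore $W=W_1\times\overline{W_2}$, and the unitary points of $W$ form the complex analytic set $W_1\cap W_2$.

So $\nu^{-1}(Z)$ is complex analytic of dimension $b$. It is semialgebraic, hence definable, hence algebraic. Its irreducible components are the closures of the connected components of its regular locus, so they are semialgebraic. The last assertion follows by analytic continuation. ∎

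**Lemma 2.4.** *Let $Y$ be the regular locus of an irreducible algebraic subvariety of $N$. Suppose that, for a non-null set of $y$, the germ $Z_y$ lies in a $b$-dimensional algebraic subvariety of $L_y$. Then the complexification of $Y$ lies in an irreducible dR-algebraic variety $Z$ of dimension $2b$. Generically, the spaces $O_y^\flat$ form an algebraic vector bundle, and $Z\cap L_y\subset\nu(y)+O_y^\flat$.*

*Proof.* Shrink $Y$ and trivialize the torsor algebraically. Let $I_k(y)$ be the space of polynomials of degree at most $k$ which vanish on $Z_y$. Locally it is cut out by linear conditions holomorphic in $y$. So it defines a meromorphic map from $Y$ to a Grassmannian.

A polynomial $P$ of degree at most $k$ lies in $I_k(y)$ exactly when $P\circ\nu$ and all its antiholomorphic derivatives vanish at $y$. On a dense open definable set, derivatives of bounded order suffice. Hence the graph of the meromorphic map is definable, and the map is rational.

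Choose $y_0$ as in the hypothesis, outside the countably many exceptional sets of these maps. For large $k$, the zero set of $I_k$ is an algebraic variety whose fibre over $y_0$ has dimension $b$. Near that fibre it therefore has dimension at most $2b$, and it contains the complexification. The last assertion is the case $k=1$. ∎

## 3. Harmonic metrics

We write $dd^c=i\partial\bar\partial$. Let $\nabla$ be irreducible and let $h$ be a Hermitian metric. Define $\delta',\delta''$ by requiring $\delta'+d''$ and $d'+\delta''$ to be unitary, and let $\mathcal F_0,\mathcal F_1$ be the curvatures of these connections. Put $\Psi=d'-\delta'$. Then
$$d''-\delta''=\Psi^*,\qquad \mathcal F_0=-d''\Psi,\qquad \mathcal F_0+\mathcal F_1=-[\Psi,\Psi^*].$$
Norms are normalized by $\|\Psi\|^2=i\int\operatorname{tr}(\Psi\wedge\Psi^*)$.

Let $\nabla_z=d+\alpha'_z+\alpha''_z$ be a holomorphic family of flat connections on the trivial bundle. Let $M(z,h)$ be Donaldson's functional for $d''_z$ [5], normalized by $M(z,1)=\|\alpha''_z\|^2$. For a variation $\delta h=h\eta$,
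$$\delta M=i\int\operatorname{tr}(\eta\mathcal F_0),\qquad \delta\|\Psi\|^2=i\int\operatorname{tr}\big(\eta(\mathcal F_0-\mathcal F_1)\big).$$
A bar will denote the transform by $\iota$ of a potential or of its $(1,1)$-form. These formulas show that $M+\overline M-\|\Psi\|^2$ is independent of $h$. Its value at $h=1$ is pluriharmonic in $z$.

For a smooth family of metrics $h_z$, put $\gamma=\partial\alpha-\nabla(h^{-1}\partial h)$, where $\partial$ acts on $z$. This form represents the tangent vector of the family. Put $\vartheta=i\int\operatorname{tr}(\alpha'\wedge\partial\alpha'')$, a holomorphic 1-form with $d\vartheta=\Omega$. Then
$$\partial M=\langle\gamma'',\Psi^*\rangle-\vartheta,\qquad \partial\|\Psi\|^2=\langle\gamma,\Psi+\Psi^*\rangle.\tag{3.1}$$
These identities are immediate for $h=1$, and the variational formulas give them in general. Suppose $h=g^*g$ with $g$ holomorphic in $z$. Differentiating (3.1) in the gauge $g\nabla g^{-1}$ shows that the Levi forms of $M$ and $\|\Psi\|^2$ are $\|\gamma''\|^2$ and $\|\gamma\|^2$.

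**3.2. The minimum principle.** Let $\Gamma$ be smooth and concave, with $\Gamma'>0$ and
$$-x\,\Gamma''(x)\Big(\frac1{\Gamma'(x)}+\frac1{1+\Gamma'(x)}\Big)<1.$$
By Cauchy–Schwarz, the Levi form of $M+\Gamma(\|\Psi\|^2)$ is positive definite in $\gamma$. For fixed $\nabla$, this functional is therefore strictly convex along geodesics of metrics, modulo scalars. A critical point is its unique minimum, and it depends smoothly on $z$ by the implicit function theorem.

Let $k^\Gamma(z)$ be the minimum value. A holomorphic family $g_z$ can match the minimizing metrics to first order at a given point. Hence the Levi form of $k^\Gamma$ is the least value of the above Levi form over all representatives $\gamma$. It is attained by the $\gamma$ of the minimizing family. Where the minima exist, $dd^ck^\Gamma$ is thus a Kähler form, independent of the local lift $\nabla_z$.

Take $\Gamma(x)=tx$, and put $s=t/(1+2t)$ and $w=s(1-s)$. The critical point equation is $\mathcal F_0=-s[\Psi,\Psi^*]$. It says that
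$$D=\delta'+d''+s(\Psi-\Psi^*),\qquad \Phi=\sqrt w\,\Psi$$
solve Hitchin's equations. Moreover $\nabla=D+\lambda^{-1}\Phi+\lambda\Phi^*$ with $\lambda^2=s/(1-s)$. Every irreducible flat connection admits such a metric for every $\lambda\neq0$ [14, Theorem 1.1]. We call it $h_t$. We write $k_t$ for the minimum value and $E_t=\|\Psi\|^2_{h_t}=\partial k_t/\partial t$. The form $\omega_t=dd^ck_t$ is given by
$$\omega_t(v)=\min_\gamma\big((1+t)\|\gamma''\|^2_{h_t}+t\|\gamma'\|^2_{h_t}\big).\tag{3.3}$$

For $t=\infty$, that is $s=\frac12$, we get the usual harmonic metric [3]. It minimizes $\|\Psi\|^2$. The minimum $E$ is a proper continuous function on $X$, and $\omega=dd^cE$ is the Kähler form with $\omega(v)=\min\|\gamma\|^2$. Put $B=dd^cM(z,h_\infty(z))$, so that $B+\overline B=\omega$.

On $X^s$ we also have $t=0$. Here $h_0$ is the Narasimhan–Seshadri metric, $\Psi=\phi$, and $dd^ck_0=p^*\omega_N$.

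**Lemma 3.4.** *There is a constant $C$, depending only on $\Sigma$ and $G$, such that*
$$0\le E_t-E\le C/t,\qquad 0\le M(h_\infty)-M(h_t)\le C\log(1+1/t),\qquad -C\omega\le B\le C\omega.$$

*Proof.* Normalize the metrics so that $\psi=h^{-1}\partial h/\partial s$ is trace free. Differentiating the critical point equation gives, for all Hermitian $\eta$,
$$\operatorname{Re}\langle D^{1,0}\psi,D^{1,0}\eta\rangle+w\operatorname{Re}\langle[\Psi,\psi],[\Psi,\eta]\rangle=-i\int\operatorname{tr}(\eta[\Psi,\Psi^*]).\tag{3.5}$$
Let $Q\ge0$ be the common value of the two sides for $\eta=\psi$. Then
$$\partial M/\partial s=sQ,\qquad \partial\|\Psi\|^2/\partial s=-(1-2s)Q.$$
We prove that $|\psi|\le C/w$ and $Q\le C/w^2$. The second bound gives the first two assertions by integration. The first bound and (3.3) give the third, because $B$ is the derivative of $\omega_t/t$ with respect to $1/t$ at $0$.

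*The bound on $\psi$.* Work in one block, of rank $r$. Let $\psi_1\ge\dots\ge\psi_r$ be the eigenvalues of $\psi$, and put $S_k=\psi_1+\dots+\psi_k$. Where $\psi_k-\psi_{k+1}>1/w$, the projection $\pi$ onto the first $k$ eigenvectors is smooth. Write $\Psi=(c_{ij})dz$ in an eigenbasis, and pair the pointwise form of (3.5) with $\pi$. We find that the Laplacian of $S_k$ is a positive multiple of
$$\sum_{i\le k<j}\Big(w(\psi_i-\psi_j)\big(|c_{ij}|^2+|c_{ji}|^2\big)+|c_{ij}|^2-|c_{ji}|^2\Big),$$
plus the term $2\sum_{i\le k<j}|(D\psi)_{ij}|^2/(\psi_i-\psi_j)$. So $S_k$ is subharmonic there. If it is locally constant, then $D\pi=0$ and $[\Psi,\pi]=0$.

Since $\nabla$ is irreducible, the strong maximum principle shows that $S_k$ attains its maximum $\sigma_k$ at a point where $\psi_k-\psi_{k+1}\le1/w$. Hence $2\sigma_k-\sigma_{k-1}-\sigma_{k+1}\le1/w$. As $\sigma_0=\sigma_r=0$, we get $\sigma_1\le(r-1)/(2w)$, which bounds $\psi$.

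*The bound on $Q$.* Pass to a branched cover of bounded degree on which the eigenvalues $\lambda_1,\dots,\lambda_r$ of $\Phi$ are single valued. Let $V$ be the pulled back holomorphic bundle. Let $V_k$ be the kernel of $(\Phi-\lambda_1)\cdots(\Phi-\lambda_k)$, with orthogonal projection $\pi_k$.

The quotient $V/V_k$ embeds in $V\otimes K_\Sigma^k$. The Harder–Narasimhan slopes of bundles underlying semistable Higgs bundles of degree zero are bounded [17], and they stay bounded after pull-back. So $-\deg V_k\le C$. The Chern–Weil formula [20, Lemma 3.2] gives $\|[\Phi,\pi_k]\|\le C$.

Write $\Phi=\Phi_0+n$, where $\Phi_0=\sum\lambda_k(\pi_k-\pi_{k-1})$ is normal and $n$ is strictly triangular. Then
$$\|n\|^2=\|\Phi\|^2-\sum\|\lambda_k\|^2\le C.\tag{3.6}$$
For Hermitian $\eta$, normality of $\Phi_0$ gives the pointwise estimate
$$|\langle\Phi,[\Phi,\eta]\rangle|\le2|n|\,|[\Phi,\eta]|+2|n|^2|\eta|.$$
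Take $\eta=w\psi$, which is bounded. By (3.5), $w^2Q\le C(w^2Q)^{1/2}+C$. ∎

Embed $X_B$ as a closed subvariety of an affine space by trace functions $x$, and put $u=\log(3+|x|^2)$.

**Lemma 3.7.** *The ratio $(1+E)/u^2$ lies between two positive constants.*

*Proof.* Solutions of Hitchin's equations satisfy $\Delta|\Phi|^2\ge-C|\Phi|^2$. Hence
$$\sup|\Phi|\le C\|\Phi\|.\tag{3.8}$$
So the holonomy along a fixed loop has norm at most $\exp(C\sqrt E)$, which bounds $u$.

Conversely, conjugate the representation so that the generators and their inverses have minimal total norm. No non-zero minimal vector lies in the null cone. So this norm is bounded in terms of finitely many homogeneous invariants, and hence by a power of $3+|x|^2$. The generators then move a base point of $G^{\mathbb C}/G$ by at most $Cu$. Geodesic coning over a fixed triangulation gives an equivariant map with Lipschitz constant at most $Cu$. Thus $E\le Cu^2$. ∎

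**3.9. The limit $t\to0$.** Choose a local holomorphic section $\nu_0$ of $p$, and use $\Phi=\sqrt t\,(x-\nu_0(y))\in T_y^*N$ as fibre coordinate. In these coordinates the equation for $h_t$ extends smoothly to $\sqrt t=0$. There it is Hitchin's equation for the stable pair $(y,\Phi)$, whose linearization is invertible modulo scalars. So, smoothly on compact sets,
$$tE_t\to\mu,\qquad \omega_t\to\omega_H,\qquad \sqrt t\,\Omega\to\Omega_H.$$
Here $\mu=\|\Phi\|^2$ in the metric solving Hitchin's equation, and $\Omega_H$ is a non-zero multiple of the canonical form of $T^*N$. The form $\omega_H=p^*\omega_N+dd^cK$ is Hitchin's Kähler form, with
$$K=\min_h\big(M+\|\Phi\|_h^2\big)-k_0\ge0.$$

Suppose a subspace $O\subset T_y^*N$ contains no non-zero nilpotent element. Then, with constants $c>0$ and $C$ depending on $O$,
$$c\|\phi\|^2-C\le E\le\|\phi\|^2\quad\text{on }\nu(y)+O.\tag{3.10}$$
The upper bound holds because $h_0$ is a competitor. For the lower bound, note that $\mu\ge\sum\|\lambda_k\|^2\ge c\|\Phi\|_{h_0}^2$ on $O$. Take $t=\kappa/\|\phi\|^2$ with $\kappa$ large and fixed, and use $tE\ge tE_t-C$.

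## 4. Volumes

Let $W\subset X$ be a closed irreducible analytic set of dimension $d\ge1$ which meets $X^\circ$. Integrals over $W$ are taken over its regular part in $X^\circ$. Constants may depend on $W$.

By (3.4), for $t\le\frac12$,
$$\omega_t+\overline\omega_t=dd^cP_t,\qquad P_t=(1+2t)E+O(\log(1/t)).$$
On a resolution of $W$, the functions $E$ and $P_t$ extend as locally bounded plurisubharmonic functions. By the Skoda–El Mir theorem, $\omega_t$ and $\overline\omega_t$ extend as closed positive currents. Their local potentials are bounded above and have bounded sum, so they are bounded. The Bedford–Taylor calculus therefore applies, and analytic subsets carry no mass [4, Ch. III]. These subsets also have capacity zero, so they contribute nothing to Stokes' formula for forms which, with their differentials, are locally bounded relative to $\omega$.

We shall often use the following comparison principle. Suppose $\theta+dd^cf_j\ge0$ for $j=1,2$. Let $U\subset U'$ be relatively compact open sets, with $f_1>f_2$ on $U$ and $f_1<f_2$ near $\partial U'$. Stokes' formula, applied to $\max(f_1,f_2)$, gives
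$$\int_U(\theta+dd^cf_1)^d\le\int_{U'}(\theta+dd^cf_2)^d.\tag{4.1}$$
The same holds with a fixed closed positive factor on both sides.

**Lemma 4.2.** *For large $R$, $\int_{W\cap\{E<R\}}\omega^d\ge cR^{d/2}$ with $c>0$. This integral is $O(R^{d/2})$ if and only if $W$ is B-algebraic.*

*Proof.* By (3.7) and (4.1) we may replace $E$ by $u^2$, at the cost of changing $R$ by a bounded factor. Stokes' formula gives
$$\int_{u<r}(dd^cu^2)^d=(2r)^d\int_{u<r}(dd^cu)^d.$$
The last integral is a Fubini–Study volume. By Stoll's theorem [23], it is bounded exactly when $W$ is algebraic. ∎

**Lemma 4.3.** *If $W$ is dR-algebraic, then for $0<t\le\frac14$ and $\kappa\ge1$,*
$$\int_{W\cap\{tE<\kappa\}}(\omega_t+t\omega)^d\le C\kappa^d.$$

*Proof.* Take $\Gamma(x)=c\log(1+4tx/c)$, where $c$ is a large fixed multiple of $\kappa$. With $\tau=\Gamma'(x)$, the expression in (3.2) is at most $(1-\tau)(1+2\tau)/(1+\tau)<1$.

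The metric $h_\tau$ is a critical point when $\tau(1+4tE_\tau/c)=4t$. By (3.4) this equation has a solution $\tau\in(0,4t]$, which is locally bounded below on $X$. So $\Theta=dd^ck^\Gamma$ is a Kähler form on $X^\circ$. Concavity gives $k_\tau\le k^\Gamma\le k_{4t}$. On $\{tE\le c/32\}$ we have $\tau\ge3t$, and therefore
$$2tE\le k^\Gamma-k_t\le3tE+C.$$
Apply (4.1) with $\theta=\omega_t$, $f_1=tE$ and $f_2=k^\Gamma-k_t-2\kappa-C$. The integral in question is then at most $\int_W\Theta^d$.

Let $\eta$ be a Kähler form on a smooth projective compactification $\widehat X$ of $X^\circ_{dR}$, and let $n=\dim X$. Choose a dense affine open subset of $X^s_{dR}$ with affine coordinates $z$. On it, $\Theta=p^*\omega_N+dd^c(k^\Gamma-k_0)$, and by (2.1)
$$0\le k^\Gamma-k_0\le c\log(1+\|\phi\|^2)\le Cc\log(2+|z|^2).$$
Comparison with $2Cc\log(2+|z|^2)$, together with (2.1), gives $\int\Theta\wedge\eta^{n-1}\le C'c$.

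So $\Theta$ extends to a closed positive current on $\widehat X$ whose cohomology class has size $O(c)$. Hence $\Theta\le C''c\,\eta+dd^cf$ for a quasi-plurisubharmonic function $f$ which is smooth on $X^\circ$. Replace $f$ by $\max(f,-j)$, integrate over the closure of $W\cap X^\circ$, and let $j\to\infty$. This gives $\int_W\Theta^d\le(C''c)^d\int_W\eta^d$. ∎

**Proposition 4.4.** *If $W$ and $\iota W$ are dR-algebraic, then $W$ is B-algebraic and $d$ is even.*

*Proof.* Let $R$ be large and $t=1/R$. Comparing $E/2$ with $P_t-R$ gives
$$\int_{E<R}\omega^d\le2^d\int_{E<3R}(\omega_t+\overline\omega_t)^d.$$
Comparing $tP_t/2$ with $tE-2$, with $\theta=\omega_t$, gives
$$\int_{E<3R}\Big(\omega_t+\frac t2\,dd^cP_t\Big)^d\le\int_{E<5R}(\omega_t+t\omega)^d\le C.$$
Hence $\int_{E<3R}\omega_t^k\wedge\overline\omega_t^{\,d-k}\le CR^{d-k}$. The same estimate on $\iota W$ bounds this integral by $CR^k$. So $\int_{E<R}\omega^d=O(R^{\lfloor d/2\rfloor})$, and (4.2) gives both assertions. ∎

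## 5. Wirtinger's inequality at infinity

In this section $Z$ is irreducible and dR-algebraic, meets $X^\circ$, satisfies $\iota Z=Z$, and has dimension $d=2b>0$. By (4.4) it is also B-algebraic.

By (3.3), $\sqrt t\,\Omega$ has operator norm at most one with respect to $\omega_t$. So on any $d$-dimensional complex subvariety,
$$\mathcal D_t=\frac{\omega_t^d}{d!}-t^b\,\frac{\Omega^b\wedge\overline\Omega^b}{b!^2}\ge0.$$

**Proposition 5.1.** *For $m\ge2$,*
$$\limsup_{\varepsilon\to0}\int_Ze^{-\varepsilon E}\,\mathcal D_{m\varepsilon}\le Cm^{b-1}\log m.$$

*Proof.* Put $\chi=e^{-\varepsilon E}$ and $L=\log(1/\varepsilon)$. A prime denotes $d/dL$. For a function $f$ on $Z$ put
$$[f]=\varepsilon^b\int_Z\chi f\,\frac{\omega^d}{d!}.$$
Note that $\pm dd^c\chi\le C\varepsilon(1+\varepsilon E)\chi\,\omega$. The upper bounds below remain valid when $\chi$ is multiplied by a power of $1+\varepsilon E$.

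*Step 1: mixed volumes.* By (3.4), $\omega_\varepsilon=B+dd^cg$ with $g=\varepsilon E+O(L)$. Hence $\omega_\varepsilon\le dd^c(g+CE)$. Now (4.1), (4.2) and (4.3) give
$$\int\chi\,\omega_\varepsilon^k\wedge\omega^{d-k}\le C\min(\varepsilon^{-b},\varepsilon^{k-d}).\tag{5.2}$$
Integration by parts, moving $dd^c$ from $g$ to $\chi$, shows that replacing $\omega_\varepsilon$ by $B$ changes this integral by $O(\varepsilon^{1-b}L)$.

Since $\overline B=\omega-B$, it follows that $\varepsilon^b\int\chi B^k\wedge\overline B^{\,d-k}\to0$ for $k>b$. Applying $\iota$ gives the same for $k<b$.

Put $F=B-\overline B$ and $T=\omega^{d-2}/(d-2)!$. Expand in $B$ and $\overline B$, and keep the coefficient of $B^b\wedge\overline B^b$. We obtain
$$\varepsilon^b\int\chi F^2\wedge T=-d\,[1]+o(1),\qquad \varepsilon^b\int\chi\,\frac{\omega_\varepsilon^b\wedge\omega^b}{b!^2}=[1]+o(1).\tag{5.3}$$

*Step 2: $\Omega$ has asymptotically maximal norm on $Z$.* Use the harmonic metric $h_\infty$, and embed tangent spaces isometrically in $L^2$ by $\gamma$. Define $(1,0)$-forms on $Z$ by
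$$e=\partial E=\langle\gamma,\Psi+\Psi^*\rangle,\qquad a=\langle\gamma,\Psi^*-\Psi\rangle=\Omega(\Psi+\Psi^*,\gamma).$$
Both have squared norm at most $2E$. By (3.1), $a=2\partial M+2\vartheta-\partial E$. So
$$\partial a=2\Omega,\qquad \bar\partial a=iF,$$
and both forms are bounded, by (3.4). We use Stokes' formula three times.

First, $\int dd^c\chi\wedge\omega^{d-1}=0$ gives $\varepsilon[\,|e|^2]=d\,[1]$. Hence
$$[1]'=\tfrac12\varepsilon\,[\,2E-|e|^2]\ge0.$$
By (4.2), $[1]$ increases to a finite limit $I$. The integral $\int\chi(2E-|e|^2)\omega^d$ is monotone in $\varepsilon$, so the integrability of $[1]'$ implies $\varepsilon[\,2E-|e|^2]\to0$.

Second, let $e^\sharp,a^\sharp$ be the tangent vectors of $Z$ dual to $e,a$. The identity $\int\partial(\chi\,a\wedge\overline\Omega\wedge T)=0$ gives
$$2[\,|\Omega|^2]=\varepsilon\,[\,\overline{\Omega(e^\sharp,a^\sharp)}\,].$$
Now $\|\Psi+\Psi^*-e^\sharp\|^2=2E-|e|^2$, and $\Omega(\Psi+\Psi^*,a^\sharp)=|a|^2$. Put $J=\varepsilon[\,|a|^2]$. Cauchy–Schwarz and the first identity give
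$$2[\,|\Omega|^2]=J+o(1).\tag{5.4}$$

Third, $dd^c(ia\wedge\bar a)=4\Omega\wedge\overline\Omega-F^2$. Multiplying by $\chi T$ and integrating by parts gives
$$4[\,|\Omega|^2]-\varepsilon^b\int\chi F^2\wedge T=-(d-1)J+\varepsilon^2[\,|e\wedge a|^2].$$
We have $|e\wedge a|^2\le2E|a|^2$ and $J'=\varepsilon^2[E|a|^2]-(b+1)J$. So the right side is at most $2J'+3J$. With (5.3) and (5.4), this yields
$$2J'+J\ge d\,I-o(1).$$
Hence $\liminf J\ge d\,I$, and $\liminf[\,|\Omega|^2]\ge bI$.

At each point of $Z$ write $\Omega=\sum_{j=1}^b\rho_j\,dz_{2j-1}\wedge dz_{2j}$ in a unitary frame, with $0\le\rho_j\le1$. We have shown that $[\,\sum(1-\rho_j^2)]\to0$. Therefore
$$\varepsilon^b\int\chi\,\frac{\Omega^b\wedge\overline\Omega^b}{b!^2}=\Big[\prod\rho_j^2\Big]\longrightarrow I.\tag{5.5}$$

*Step 3: the volume of $\omega_t$ for $t=m\varepsilon$.* Put $\theta=\omega_\varepsilon+(t-\varepsilon)\omega$. Since $\partial k_t/\partial t=E_t$, (3.4) gives $\omega_t=\theta+dd^cg$ with $0\le g\le C\log m$.

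Expand $\theta^d$. By (5.2), the terms with fewer than $b$ factors $\omega_\varepsilon$ tend to zero with $\varepsilon$. Those with more than $b$ such factors are $O(m^{b-1})$. By (5.3),
$$\limsup_{\varepsilon\to0}\int\chi\,\frac{\theta^d}{d!}\le Im^b+Cm^{b-1}.$$

Compare $g$ with $m(\varepsilon E-\kappa)$, with background form $2\theta$. This gives
$$\int_{\varepsilon E<\kappa}(\omega_t+\theta)^d\le\int_{\varepsilon E<\kappa+C}(2\theta+t\omega)^d.$$
Hence $\limsup\int(1+\varepsilon E)\chi\,(\omega_t+\theta)^d\le Cm^b$. Finally,
$$\int\chi(\omega_t^d-\theta^d)=\int g\,dd^c\chi\wedge\sum_j\omega_t^j\wedge\theta^{d-1-j}.$$
Since $\varepsilon\omega\le\theta/(m-1)$, the upper limit of the right side is at most $Cm^{b-1}\log m$. Subtracting $m^b$ times (5.5) completes the proof. ∎

## 6. The proofs

*Proof of Theorem 1.2.* By (1.3) we may assume $Y\subset N$, of dimension $b\ge1$. Let $Z$ and $\widehat Y$ be as in (2.3). We show that $Z_y$ is affine linear for general $y$. By (2.2), this proves the theorem.

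*Step 1: $Z$ is dR-algebraic.* On $X^s$ put $v=M(h_\infty)-k_0\ge0$. We have $M(h_t)-k_0\le t\|\phi\|^2$. Taking $t=(1+\|\phi\|^2)^{-1}$ in (3.4) gives
$$v\le C\log(2+\|\phi\|).$$
Moreover $dd^cv=B-p^*\omega_N$. So $dd^c(CE-v)\ge p^*\omega_N$ for a suitable constant $C$.

For each positive integer $j$, the function $E+\max(CE-v,-j)$ is plurisubharmonic and lies between $-j$ and $(C+1)E$. It extends to a resolution of $Z$. Since $Z$ is B-algebraic, (4.1) and (4.2) give
$$\int_{Z\cap X^s\cap\{E<R,\ CE-v>-j\}}p^*\omega_N^b\wedge\omega^b=O(R^b).$$
Integrate along the fibres of $p$ and apply Fatou's lemma. For almost every $y\in\widehat Y$ and all $j$,
$$\liminf_{R\to\infty}R^{-b}\int_{Z\cap L_y\cap\{E<R,\ CE-v>-j\}}\omega^b<\infty.$$

Take such a $y$ which satisfies (1.1) and for which $Z\cap L_y$ has dimension $b$. From now on, $Z_y$ denotes the irreducible component of $Z\cap L_y$ containing the germ. It lies in $\nu(y)+O_y^\flat$. By (3.10), $CE-v$ is bounded below on $Z_y$, and $1+E$ is comparable to $1+\|\phi\|^2$ there.

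By (4.1), the Euclidean volume of $Z_y\cap\{\|\phi\|<r\}$ is $O(r^{2b})$ along a sequence $r\to\infty$. By monotonicity of the volume ratio, the same holds for all $r$. So $Z_y$ is algebraic by Stoll's theorem. Now (2.4) and irreducibility show that $Z$ is dR-algebraic.

For the remaining steps, choose a smooth dense affine open subset of $\widehat Y$ and an algebraic section $\nu_0$ over it. This identifies $L_y$ with $T_y^*N$. Let $q\colon T_y^*N\to T_y^*\widehat Y$ be restriction.

*Step 2: for general $y$, the variety $Z_y$ is smooth and $q|Z_y$ is étale outside codimension two.* Let $\mathcal R\subset Z\cap X^\circ$ be the set where $Z$ is singular or $\Omega|Z$ is degenerate. It is a proper subset, because $\Omega$ restricts to a multiple of the Kähler form on $\nu(Y)$. Its closure is dR-algebraic and invariant under $\iota$. By (4.4), all its components have even dimension. So it has codimension at least two in $Z$, and in the general fibre.

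For general $y$, the map $p|Z$ is a submersion along $Z_y\setminus\mathcal R$. A tangent vector of $Z_y$ killed by $q$ lies in the kernel of $\Omega|Z$. So it vanishes outside $\mathcal R$.

*Step 3: for general $y$, the map $q$ is dominant on each component of the asymptotic cone of $Z_y$.* As $t\to0$, the varieties $\sqrt t\,Z$, scaled along the fibres, converge as currents to an effective algebraic cycle of dimension $2b$. Its support is conic, and its general fibre contains the asymptotic cone of $Z_y$.

Let $\Lambda$ be a component of this cycle which dominates $\widehat Y$. On $\Lambda$, the form $\Omega_H$ is a multiple of the pull-back by $q$ of the canonical form of $T^*\widehat Y$. So it suffices to show that $\Omega_H^b|\Lambda\ne0$.

Suppose $\Omega_H^b|\Lambda=0$. We have $\mathcal D_t\ge0$, and $e^{-tE_t/m}\le e^{-\varepsilon E}$ for $t=m\varepsilon$. Passing to the limit on compact sets, (3.9) and (5.1) give
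$$\int_\Lambda e^{-\mu/m}\,\omega_H^{2b}\le Cm^{b-1}\log m.\tag{6.1}$$
We show that the left side is at least $cm^b$.

Let $H=(H_j)$, with $H_j=\operatorname{tr}\Phi^j$ in each block, be the Hitchin map. The general fibre of $\Lambda$ lies in $O_y^\flat$. At some such $y$, condition (1.1) makes $H$ finite on that fibre. So $(p,H)$ is generically finite on $\Lambda$, and $k=\dim H(\Lambda)\ge b$. Let $\Lambda_x$ be a general fibre of $H|\Lambda$, and let $l=2b-k$ be its dimension. We claim that
$$\int_{\Lambda_x}\omega_H^l\ge\int_{\Lambda_x}p^*\omega_N^l>0.\tag{6.2}$$

The second inequality holds because $p$ is generically finite on $\Lambda_x$. For the first, note that
$$K(\Phi)=\int_0^1\mu(\sqrt\tau\,\Phi)\,\frac{d\tau}\tau.$$
Here $\mu(\sqrt\tau\,\Phi)\le\tau\|\Phi\|_{h_0}^2$, and by (3.6) it is also bounded by a constant depending on $x$. Put $f=\log(2+|z|^2)$, where $z$ are coordinates on the affine variety $\Lambda_x$. Then $0\le K\le C_xf$ by (2.1). For $0<\delta\le1$, comparison gives
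$$\int p^*\omega_N^l\le\int(\omega_H+\delta\,dd^cf)^l\le\int\big(p^*\omega_N+(C_x+2)\,dd^cf\big)^l.$$
The last integral is finite by (2.1). Letting $\delta\to0$ proves (6.2).

On the region $|H_j|\le m^{j/2}$ we have $\mu\le Cm$, by (3.6). By (3.8), $|dH_j|\le Cm^{(j-1)/2}$ there, with respect to $\omega_H$. Hence on this region
$$\omega_H\ge cm\sum_jm^{-j}\,i\,dH_j\wedge d\overline H_j.$$
Use this inequality for $k$ of the factors in $\omega_H^{2b}$, and integrate along the fibres of $H$ using (6.2). The middle term of (6.2) is invariant under scaling of $\Phi$. So rescaling by $\sqrt m$ gives
$$\int_\Lambda e^{-\mu/m}\omega_H^{2b}\ge cm^k\ge cm^b.$$
For large $m$ this contradicts (6.1).

*Step 4: $Z_y$ is linear.* We argue as in Kobayashi–Ochiai [12]. Let $\widetilde Z_y$ be the normalization of the projective closure of $Z_y$. Let $\mathcal H=\sum m_jD_j$ be the hyperplane section at infinity. Pull back a constant volume form of $T_y^*\widehat Y$ by $q$.

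By Step 2 this form has no zeros in the affine part. By Step 3, $q$ maps each $D_j$ dominantly to the hyperplane at infinity of $\mathbb P^b$, with ramification index $m_j$. So the form has a pole of order $bm_j+1$ along $D_j$. The canonical divisor of $\widetilde Z_y$ is therefore $-b\mathcal H-\sum D_j$.

Cut by $b-1$ general hyperplanes. We get a smooth connected curve, whose genus $g$ satisfies
$$2g-2=-\mathcal H^b-\sum_jD_j\cdot\mathcal H^{b-1}\le-\deg Z_y-1.$$
Hence $\deg Z_y=1$. ∎

*Proof of the Addendum.* One implication is (1.2). For the other, suppose the regular locus $Y$ is totally geodesic. By (2.2), each germ $Z_y$ is affine linear. By (2.4), the complexification of $Y$ lies in an irreducible dR-algebraic variety $Z$ of dimension $2b$. Analytic continuation gives $\iota Z=Z$. By (4.4), $Z$ is B-algebraic. Its unitary points form a semialgebraic set of real dimension $2b$ containing $Y$. So the given subvariety is semialgebraic, by (2.3).

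It remains to prove (1.1). Suppose that the non-zero nilpotent elements of the algebraic bundle $O^\flat=(TY)^\flat$ had a component dominating $Y$. The global nilpotent cone is conic and isotropic [13], so the Liouville form of $T^*N$ vanishes on this component. At a general point $(y,v^\flat)$ of the component, the projection to $Y$ is a submersion. Hence $v^\flat$ annihilates $T_yY$. Since $v\in T_yY$, this forces $v=0$, a contradiction. ∎

## 7. Examples

**7.1. $G=\mathrm U(1)$.** Here $N$ is the Jacobian, and every point is very stable. The Theorem says that a semialgebraic complex submanifold of $(S^1)^{2\ell}$ is linear. It is then open in a translate of an abelian subvariety, because a linear germ lies in a real algebraic set of its own dimension only when its direction is rational.

**7.2. Natural constructions.** Extension of the structure group, pull-back along a branched covering, and direct image under an unramified covering give maps of moduli spaces which are semialgebraic and holomorphic. They commute with harmonic projection, as in (1.3), so their images are generically totally geodesic. By the Addendum, their general points satisfy (1.1), whether or not they are very stable in the ambient space.

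**7.3. $G=\mathrm{SU}(r)$.** Fix a very stable bundle $y$ in the top stratum, and a proper non-zero subspace of its tangent space. Infinitely many algebraic subvarieties are smooth at $y$ with this tangent space. By (1.2), at most one of their germs at $y$ can be described by polynomial equations and inequalities in the holonomy. If one can, it is the image of the subspace under the exponential map.
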